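\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4-2}
\begin{document}

\title{Miscible Bose-Einstein condensates of $^{7}$Li and $^{133}$Cs and the limit of their overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Bose-Einstein condensates (BECs) of $^{7}$Li and $^{133}$Cs can be made miscible at 886~G, the field at which they have been produced and found to separate. We first prove that the normalized overlap of two large, stable condensates cannot exceed $g_{11}g_{22}/g_{12}^2=0.184$ in any static trap, and that optical lattices approach this limit. We then prove that a cubic lattice of 780-nm light with a spacing of 1.5~$\mu$m gives a unique, mixed ground state with 3 Cs atoms and 1.2 Li atoms per site. The Cs atoms sample at least 65\% of the mean Li density. This holds for $1.5\times10^4$ Cs atoms and $6.0\times10^3$ Li atoms, and for arbitrarily large numbers at the same filling, with no change in the scattering lengths. The results are theoretical and are derived from the three-dimensional Gross-Pitaevskii energy.
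\end{abstract}

\maketitle

\section{Introduction}

Mixtures of Bose-Einstein condensates (BECs) are used to study coupled superfluids \cite{Myatt,Modugno}, to probe impurities \cite{Hu}, and to assemble polar molecules \cite{Warner}. Most of these applications need the two species to occupy the same region. Uniform condensates do so only if their coupling constants satisfy $g_{12}^2<g_{11}g_{22}$ \cite{Timmermans,Ao}, a condition usually reached with a Feshbach resonance \cite{Papp}.

The condition is hard to meet for lithium (Li) and cesium (Cs), because their mass ratio alone lowers $g_{11}g_{22}/g_{12}^2$ by a factor of 5.2. After the interspecies resonances were located \cite{LiFeshbach}, Chen \textit{et al.} produced dual BECs of $6.0\times10^3$ $^{7}$Li atoms and $1.5\times10^4$ $^{133}$Cs atoms at 886~G \cite{Chen}. The condensates were immiscible, with $\Delta=g_{11}g_{22}/g_{12}^2-1\approx-0.8$, and Cs expelled Li from the trap center. Those authors noted that $\Delta$ reaches 0.5 at 892~G, and warned of three-body losses closer to the Li resonance. Work on the mixture has since turned to Efimov physics \cite{TungEfimov}. We know of no report of miscible Li-Cs condensates.

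Earlier theory offers other ways to promote mixing. Kinetic energy suppresses separation in small clouds \cite{Wen}, and a time-dependent coupling shifts the transition \cite{Baizakov}. An optical lattice rescales each coupling constant by an overlap integral of Wannier or Bloch functions \cite{ChenWu,Ostrovskaya}. The closest work is that of Ali and Saito \cite{AliSaito}, who proposed using species-dependent lattices to mix immiscible condensates. They demonstrated this variationally and numerically near the threshold, for example at $\Delta\approx-0.04$. They also found metastable mixtures, so linear stability does not identify the ground state. A recent study maps the overlap in such potentials numerically \cite{Ali2026}. On the rigorous side, the standard uniqueness proofs for the ground state assume $\Delta\geq0$ \cite{Aftalion,Michelangeli}.

In this paper, we determine how far a static potential can overcome immiscibility, and we apply the answer to Li and Cs. We find that $1+\Delta$ is the exact upper limit on the normalized overlap of large, stable condensates. We prove that the single-band criterion of Refs.~\cite{ChenWu,Ostrovskaya} is the true low-density threshold for a unique ground state, and that uniqueness survives an arbitrary additional trap. Finally, we give an explicit lattice and density range in which Li and Cs are miscible at 886~G. No measurements or simulations are reported.

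Section~\ref{model} defines the model and the measures of overlap. Section~\ref{limit} derives the overlap limit, and Sec.~\ref{lattices} shows that lattices approach it. The miscible Li-Cs condensates are presented in Sec.~\ref{LiCs}, with the supporting estimates in the Appendix. We conclude in Sec.~\ref{conclusion}.

\section{Lithium and cesium condensates}\label{model}

We label Li by 1 and Cs by 2. At zero temperature, the condensates are described by the Gross-Pitaevskii (GP) energy
\begin{equation}\label{energy}
E=\sum_i\int\left(\epsilon_i|\nabla\psi_i|^2+V_in_i\right)+\frac12\sum_{i,j}g_{ij}I_{ij},
\end{equation}
where $\epsilon_i=\hbar^2/2m_i$, $n_i=|\psi_i|^2$, $N_i=\int n_i$, and $I_{ij}=\int n_in_j$. The couplings are $g_{ij}=2\pi\hbar^2a_{ij}(m_i^{-1}+m_j^{-1})$, and the mean field acting on species $i$ is $U_i=\sum_jg_{ij}n_j$. We call a stationary state stable if the second variation of $E$ at fixed $N_1$ and $N_2$ is nonnegative. This includes all ground states and all metastable states.

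At 886~G, the scattering lengths are $a_{11}=484a_0$, $a_{22}=123a_0$, and $a_{12}=248a_0$ \cite{Chen}. They give
\begin{equation}
\Lambda_*\equiv\frac{g_{11}g_{22}}{g_{12}^2}=0.1844,\qquad
\beta\equiv\Lambda_*^{-1/2}=2.3287 .
\end{equation}
Sections~\ref{limit} and \ref{lattices} apply to any masses and any positive couplings with $\Lambda_*<1$.

We use two measures of overlap,
\begin{equation}
\Lambda=\frac{I_{12}^2}{I_{11}I_{22}},\qquad
\mathcal C=\frac{\mathcal V I_{12}}{N_1N_2}.
\end{equation}
The normalized overlap $\Lambda$ compares the shapes of the clouds and equals 1 when they are identical. The contact overlap $\mathcal C$ is defined in a box of volume $\mathcal V$. It is the Li density sampled by the Cs atoms, divided by the mean Li density. Both measures vanish for separated clouds. We write $\rho_i=N_i/\mathcal V$ for the mean densities and $\tilde n_i=I_{ii}/N_i$ for the densities averaged over the atoms.

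\section{Overlap limit}\label{limit}

Two lengths enter the limit. The first is a combined healing length $\xi$, given by
\begin{equation}
\xi^2=\sum_i\frac{1}{16\pi a_{ii}\tilde n_i}.
\end{equation}
The second is the cloud length $L$ along an axis $z$ of our choice. With $\lambda_i(z)=\int n_i\,dx\,dy$ and $A_{ij}(z)=\int n_in_j\,dx\,dy$, it is the largest length for which $\lambda_i\leq N_i/L$ and $A_{ii}\leq I_{ii}/L$ hold for both species and all $z$.

Our first result is that \textit{every stable state, in any static potentials $V_1$ and $V_2$, satisfies}
\begin{equation}\label{ceiling}
\Lambda\leq\Lambda_*\left[1+\pi\sqrt{2(\beta-1)}\,\frac{\xi}{L}\right]^2 .
\end{equation}

To prove it, set $c_i=(g_{ii}I_{ii})^{-1/2}$ and take a bounded Lipschitz function $\chi(z)$. Multiply $\psi_1$ by $(1+\tau c_1\chi)^{1/2}$ and $\psi_2$ by $(1-\tau c_2\chi)^{1/2}$. The atom numbers are conserved if
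\begin{equation}\label{constraints}
\int\lambda_1\chi\,dz=\int\lambda_2\chi\,dz=0 .
\end{equation}
The potential energy is linear in $\tau$, so it drops out of the second derivative at $\tau=0$:
\begin{align}
\frac{d^2E}{d\tau^2}&=\int\left(\kappa\chi'^2-W\chi^2\right)dz,\label{second}\\
\kappa&=\frac12\sum_i\epsilon_ic_i^2\lambda_i,\nonumber\\
W&=\frac{2\beta A_{12}}{\sqrt{I_{11}I_{22}}}-\frac{A_{11}}{I_{11}}-\frac{A_{22}}{I_{22}}.\nonumber
\end{align}
Here $\int\kappa\,dz=\xi^2$ and $\int W\,dz=2(\beta\sqrt\Lambda-1)$. The definition of $L$ and the inequality $A_{12}^2\leq A_{11}A_{22}$ give
\begin{equation}
\kappa\leq\kappa_0\equiv\xi^2/L,\qquad W\leq W_0\equiv2(\beta-1)/L .
\end{equation}

Let $\ell=\sqrt{\kappa_0/W_0}$ and $Q=(\pi/2)\sqrt{\kappa_0W_0}$, and suppose that $\int W\,dz>4Q$. We can then cut the axis at two points so that the integrals of $W$ over the three pieces exceed $Q$, $2Q$, and $Q$. The middle piece is longer than $2Q/W_0=\pi\ell$.

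For each piece, define a function that vanishes outside it. Inside, it equals $\sin(t/\ell)$ at a distance $t\leq\pi\ell/2$ from a cut, and 1 elsewhere. Relative to $\chi=1$, each ramp raises the integral in Eq.~(\ref{second}) by at most
\begin{equation}
\int_0^{\pi\ell/2}\left(\frac{\kappa_0}{\ell^2}+W_0\right)\cos^2\frac t\ell\,dt=Q .
\end{equation}
Each of the three functions therefore makes Eq.~(\ref{second}) negative. Their supports do not overlap, so every nonzero linear combination does too. One such combination satisfies the two constraints (\ref{constraints}), which contradicts stability. Hence $\int W\,dz\leq4Q$, and this is Eq.~(\ref{ceiling}).

In a periodic box three cuts are needed, and $\pi$ becomes $3\pi/2$ in Eq.~(\ref{ceiling}). If the densities have period $d$ and the box has length $L_z\geq3d$, we can instead insert $\chi=\cos(2\pi z/L_z)$ and obtain
\begin{equation}\label{periodicceiling}
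\Lambda\leq\Lambda_*\left(1+2\pi^2\xi^2/L_z^2\right)^2 .
\end{equation}

For orientation, Thomas-Fermi estimates for each species alone in the trap of Ref.~\cite{Chen} give $\tilde n_1\approx1.4\times10^{12}$~cm$^{-3}$, $\tilde n_2\approx2.6\times10^{13}$~cm$^{-3}$, $\xi\approx0.83~\mu$m, and $L\approx11~\mu$m. Stable clouds with these values have $\Lambda<0.36$, however well the beams are aligned. The bound tends to 0.184 as the clouds grow.

The limit also sets a minimum cost in three-body loss. If $K_i$ is the intraspecies loss coefficient, the loss rate per atom is $r_i=K_i\int n_i^3/N_i$. The Cauchy-Schwarz inequality gives $r_i\geq K_i\tilde n_i^2$, and so
\begin{equation}\label{loss}
\sqrt{r_1r_2}\geq\frac{\sqrt{K_1K_2}}{\Lambda}\,\frac{I_{12}^2}{N_1N_2}.
\end{equation}
At given $I_{12}^2/N_1N_2$, large stable Li-Cs clouds thus have a geometric-mean loss rate at least 5.4 times that of a hypothetical uniform mixture.

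\section{Optical lattices}\label{lattices}

Equation~(\ref{ceiling}) requires the two densities to differ in shape, but the difference may be on a short scale. This is what a lattice provides \cite{ChenWu,Ostrovskaya,AliSaito}.

Consider a periodic box made of cubic cells of side $d$. Let $V_i=V_i^{\rm lat}+V_i^{\rm ext}$, where both terms are bounded and $V_i^{\rm lat}$ is the same in every cell. We shift $H_i=-\epsilon_i\nabla^2+V_i^{\rm lat}$ so that its lowest eigenvalue is zero. Its positive ground state $\phi_i$ has density $w_i=\phi_i^2$. We normalize it by $\langle w_i\rangle=1$, where the brackets denote a cell average. The overlap of the noninteracting profiles is
\begin{equation}
\Lambda_0=\frac{\langle w_1w_2\rangle^2}{\langle w_1^2\rangle\langle w_2^2\rangle}.
\end{equation}
A stationary state obeys $(H_i+U_i-\nu_i)\psi_i=0$, where $\nu_i=\mu_i-V_i^{\rm ext}$ is the local chemical potential.

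Our second result is the following. \textit{If $\Lambda_0<\Lambda_*$, there are constants $\gamma>0$ and $\mu_*>0$, independent of the box and of $V_i^{\rm ext}$, such that any two positive stationary states whose local chemical potentials are everywhere at most $\mu_*$ satisfy}
\begin{equation}\label{monotone}
\sum_i\int\delta\nu_i\,\delta n_i\geq\frac\gamma4\sum_i\int(\delta n_i)^2 .
\end{equation}
\textit{Each such state is the only ground state with its atom numbers, up to constant phases.} Here $\delta$ denotes the difference between the two states, which may belong to different external traps.

We first fix the constants. Let $w_-$ and $w_+$ be the smallest and largest values taken by $w_1$ and $w_2$. By the Poincar\'e inequality on a cell, $\epsilon_i\langle w_i|\nabla f|^2\rangle\geq G\langle w_if^2\rangle$ whenever $\langle w_if\rangle=0$, with $G=\pi^2w_-\min_i\epsilon_i/(w_+d^2)$. Let $\bar g$ be the norm of the matrix $(g_{ij})$. Let $\gamma$ be the lower eigenvalue of the matrix obtained by replacing $g_{12}$ with $g_{12}\sqrt{\Lambda_0}$. Then $0<\gamma\leq g_{ii}\leq\bar g$. We take
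\begin{equation}\label{constants}
S_0=\frac{G\gamma}{12w_+\bar g^2},\qquad \mu_*=\frac{\gamma w_-S_0}{8}<\frac G4 .
\end{equation}

Next we treat one species and omit its index. Write $\psi=\phi f$ and $\mathcal Lf=w^{-1}\nabla\cdot(w\nabla f)$, so that
\begin{equation}\label{feq}
\epsilon\mathcal Lf=(U-\nu)f\geq(g_{ii}w_-f^2-\mu_*)f .
\end{equation}
Multiplying by $w\max(f-f_0,0)$, with $f_0^2=\mu_*/(g_{ii}w_-)$, and integrating shows that $f\leq f_0$.

Let $f$ and $f'$ describe the two states, and put $S=f^2+f'^2$ and $D=f^2-f'^2$. Then $\delta n=wD$ and $S\leq S_0$, and Eq.~(\ref{feq}) gives $\epsilon\mathcal LS\geq-2\mu_*S$. Following Brezis and Oswald \cite{Brezis}, we multiply the two equations by $wD/f$ and $wD/f'$, subtract, and integrate:
\begin{equation}\label{T}
\begin{split}
T\equiv\int(\delta\nu-\delta U)\,\delta n&=\epsilon\int wS\,|\nabla\ln(f/f')|^2\\
&\geq\frac{\epsilon}{S_0}\int wS^2|\nabla(D/S)|^2 .
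\end{split}
\end{equation}
The inequality uses $D/S=\tanh\ln(f/f')$. Integration by parts turns the last integral into $\int w(|\nabla D|^2+D^2\mathcal LS/S)$. Therefore
\begin{equation}
T\geq\frac1{S_0}\int w\left(\epsilon|\nabla D|^2-2\mu_*D^2\right).
\end{equation}
The weight on the right is that of the bare lattice. This removes any need to know the density profiles, even at the edges of the clouds.

In each cell, split $\delta n_i=p_i+q_i$ with $p_i=w_i\langle\delta n_i\rangle$. Let $\|\cdot\|$ be the $L^2$ norm over the box and both species. The Poincar\'e inequality and Eq.~(\ref{constants}) give
\begin{equation}
T_1+T_2\geq\frac{6\bar g^2}{\gamma}\|q\|^2-\frac\gamma4\|p\|^2 .
\end{equation}
The definition of $\gamma$ gives
\begin{equation}
\begin{split}
\sum_i\int\delta U_i\,\delta n_i&\geq\gamma\|p\|^2-2\bar g\|p\|\|q\|-\bar g\|q\|^2\\
&\geq\frac{3\gamma}4\|p\|^2-\frac{5\bar g^2}{\gamma}\|q\|^2 .
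\end{split}
\end{equation}
The sum of these bounds is at least $(\gamma/2)(\|p\|^2+\|q\|^2)$, which proves Eq.~(\ref{monotone}).

To prove uniqueness, take as the primed state the modulus of any minimizer of $F=E-\sum_i\mu_iN_i$, with the same $\mu_i$ and the same trap. Each of its components is either positive or identically zero. If one is zero, minimality requires $H+U'-\nu\geq0$ for that species. Then $T=\int\psi(H+U'-\nu)\psi\geq0$ and $D/S=1$, so the lower bound in Eq.~(\ref{T}) still holds. Equation~(\ref{monotone}) with $\delta\nu_i=0$ now gives $\delta n_i=0$. A nonconstant phase costs kinetic energy, so the given state is the only minimizer of $F$. It is therefore the only minimizer of $E$ at its atom numbers.

Equation~(\ref{monotone}) also excludes domain walls. It implies $\|\delta n\|\leq(4/\gamma)\|\delta\nu\|$, which we apply to a state and its translate by one site. For a box of size $L$ and a trap with gradient of order $1/L$, this gives $\|\delta n\|^2=O(L)$. A wall of fixed thickness and contrast across the cloud would contribute an amount of order $L^2$.

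Finally, both the condition $\Lambda_0<\Lambda_*$ and the limit of Sec.~\ref{limit} are sharp. Set $V_i^{\rm ext}=0$. In any ground state, $\mu_i$ is the lowest eigenvalue of $H_i+U_i$, so the trial function $\phi_i$ gives $\mu_i\leq w_+\sum_jg_{ij}\rho_j$. If the ground state is lattice periodic, the expectation value of $H_i$ per atom is at most $\mu_i$. Its normalized wave functions then tend to $\phi_i$ in the Sobolev norm of a cell as $\rho_1,\rho_2\to0$, and $\Lambda\to\Lambda_0$.

For $\Lambda_0>\Lambda_*$, this contradicts Eq.~(\ref{periodicceiling}) at low density in a sufficiently long box. The ground state then breaks the lattice symmetry and is not unique. For $\Lambda_0<\Lambda_*$, the low-density ground state is unique, hence periodic, and has $\Lambda$ arbitrarily close to $\Lambda_0$ in boxes of every size. A sinusoidal lattice acting on one species has $\Lambda_0=1/\langle w_2^2\rangle$, which passes continuously from 1 to 0 as the depth grows. Thus \textit{$\Lambda_*$ is the exact supremum of the overlap of stable condensates in the limit $L/\xi\to\infty$.}

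\section{Miscible dual-species condensation}\label{LiCs}

The value of $\mu_*$ in Eq.~(\ref{constants}) is far too small to guide an experiment. We now treat a specific lattice with tighter estimates.

We choose 780-nm light, which is already part of the apparatus of Ref.~\cite{Chen}. It repels Cs and attracts Li, and the dipole-potential formula in the Appendix of that paper gives a ratio of light shifts $V_1/V_2\approx-0.364$. In terms of the lattice recoil energies $E_{R,i}=\pi^2\epsilon_i/d^2$, we take
\begin{equation}\label{lattice}
\begin{gathered}
V_i=s_iE_{R,i}\left(\sin^2\frac{\pi x}d+\sin^2\frac{\pi y}d+\sin^2\frac{\pi z}d\right),\\
s_1=-0.23,\qquad s_2=12 .
\end{gathered}
\end{equation}
The mass imbalance now helps. The Cs atoms gather at the lattice sites, which strengthens their mutual repulsion, while the light Li atoms remain nearly uniform. We find $\Lambda_0=0.082$. The corresponding miscibility parameter is $\Lambda_*/\Lambda_0-1\approx1.2$, compared with 0.5 for the uniform mixture at 892~G.

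Our third result is the following. \textit{Take the 886-G scattering lengths and the lattice (\ref{lattice}), in a periodic box with any number of sites. If}
\begin{equation}\label{range}
\rho_2d^2\leq2~\mu{\rm m}^{-1},\qquad0<\rho_1\leq0.4\rho_2,
\end{equation}
\textit{then the GP ground state is unique up to constant phases. It has the same Li and Cs profiles in every cell, and}
\begin{equation}\label{contact}
0.65\leq\mathcal C\leq0.90 .
\end{equation}

For the proof, we divide the box along the mirror planes of the lattice into cubes of side $d/2$. Let $u=(u_1,u_2)$ be a positive minimizer of the energy of one cube, with free boundaries and mean densities $\rho_1$ and $\rho_2$. Let $\mu_i$ be its chemical potentials. The Appendix shows that $u$ is the only nonnegative minimizer of $F=E-\sum_i\mu_iN_i$ on the cube, even when the atom numbers are free to vary, and that it satisfies Eq.~(\ref{contact}).

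For any state in the box, $F$ is the sum of the contributions of the cubes, and each contribution is at least $F[u]$. Repeated reflection of $u$ gives a state with the required atom numbers that attains this bound. Every ground state must therefore have the densities of $u$ in every cube, and constant phases. This proves the result, including the absence of competing phase-separated states.

Hard walls do not change the bulk of a large sample. By compactness and the uniqueness of $u$, a cube whose densities differ from those of $u$ by a given amount in $L^2$ raises $F$ by a definite positive amount. Cutting off the periodic state at the walls costs an energy proportional to the surface area. The fraction of such cubes in the ground state thus vanishes as the box grows.

As an example, beams crossing at $30^\circ$ give $d=1.5~\mu$m. Equation~(\ref{range}) then allows 3 Cs atoms and 1.2 Li atoms per site. A box of $10\times20\times25$ sites holds $1.5\times10^4$ Cs atoms and $6.0\times10^3$ Li atoms, the numbers reached in Ref.~\cite{Chen}. The mixing is not a finite-size effect. Without the lattice, the uniform state in this box has $\Lambda=1$ and $\xi^2=5.6~\mu{\rm m}^2$, whereas Eq.~(\ref{periodicceiling}) requires $\Lambda<0.22$ for stability.

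The bounds in the Appendix give $\tilde n_1\leq4.9\times10^{11}$~cm$^{-3}$ and $\tilde n_2\leq9.7\times10^{12}$~cm$^{-3}$ for this example. Both lie below the estimates in Sec.~\ref{limit} for the existing condensates. Since the scattering lengths are unchanged, we expect no increase in the intraspecies three-body loss rates.

We can also estimate whether GP theory is appropriate. The Cs tunneling energy is $J\approx h\times2$~Hz, and the on-site interaction is $U_0\approx g_{22}\langle w_2^2\rangle/d^3\approx h\times18$~Hz. The ratio $U_0/6J\approx1.5$ is about a tenth of the mean-field threshold of 13.9 for a Mott insulator with three atoms per site \cite{Oosten}. This estimate is not part of the proof, and we have not bounded the corrections to GP theory.

\section{Conclusion}\label{conclusion}

We have shown that, within GP theory, the immiscibility of $^{7}$Li and $^{133}$Cs at 886~G can be removed without approaching a Feshbach resonance. No static trap can give large, stable condensates a normalized overlap above $1+\Delta$, and optical lattices come arbitrarily close to this value. A 780-nm lattice gives a unique mixed ground state at the existing atom numbers and at arbitrarily larger ones.

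The miscible state has not been observed, and preparing it will be demanding. The mean densities are below $10^{12}$~cm$^{-3}$, gravity must be compensated for both species, and the small Cs tunneling calls for slow loading and temperatures of order a nanokelvin. Our explicit density range applies to a box. For an arbitrary trap, we have proved miscibility only at the much lower densities of Sec.~\ref{lattices}.

If these conditions can be met, the Cs atoms will be immersed in the Li condensate throughout the sample. This would be a useful starting point for studying Bose polarons and for associating LiCs molecules, since the contact between the species would scale with the volume of the cloud rather than the area of an interface.

\appendix*
\section{}

Here we prove the statements about one cube used in Sec.~\ref{LiCs}. Brackets now denote averages over the cube, $\|f\|^2=\langle f^2\rangle$, and $H_i$ has Neumann boundary conditions. The problem depends on $d$ only through $\rho_id^2$, so we set $d=1~\mu$m. Lengths are in $\mu$m and energies in $h\times$Hz. Then $g_{11}=463.68$, $g_{22}=6.2204$, and $g_{12}=125.06$. Equation~(\ref{range}) gives
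\begin{equation}
\begin{aligned}
g_{11}\rho_1&\leq371,& g_{12}\rho_2&\leq250.2,\\
g_{12}\rho_1&\leq100.1,& g_{22}\rho_2&\leq12.45,\\
\frac{g_{11}\rho_1}{g_{12}\rho_2}&\leq1.49,&\frac{2g_{12}\rho_1}{g_{22}\rho_2}&\leq16.1 .
\end{aligned}
\end{equation}
For a normalized weight $R$, we write $\sigma_R(\zeta)$ for the standard deviation of a function $\zeta$, so that $\sigma_R(\zeta)^2=\min_c\langle R(\zeta-c)^2\rangle$.

\textit{Single-particle data.} The operator $H_i$ separates into three Mathieu operators. A one-dimensional Neumann eigenfunction has the form $\sum_kb_ke^{2\pi ikx/d}$, with $b_{-k}=b_k$ and
\begin{equation}
(4k^2-\alpha)b_k=\frac s4(b_{k-1}+b_{k+1}).
\end{equation}
Its unshifted energy is $(\alpha+s/2)E_R$. The values below can be checked with the continued fraction for $b_k/b_{k-1}$. They are the two lowest eigenvalues, because the third is at least $16-|s|/2$.

For $s=12$, we have $\alpha=-2.83439$ and $6.04520$. With $b_0=1$, the ground state has $b_1,\dots,b_5=0.472399$, $0.076186$, $0.005906$, $0.000265$, and $0.000008$. Its normalized density has maximum 3.05220, mean square 2.11787, and mean cube 5.2515.

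For $s=-0.23$, we have $\alpha=-0.00165$ and $4.00138$, with $b_1=-0.014370$ and $b_2=0.000052$. The density lies between 0.9431 and 1.0581 and has mean square 1.00165. Weighted by the Cs density, its mean is 0.96006 and its mean square is 0.92217.

Three-dimensional moments are the cubes of these numbers. With $E_{R,1}=7109.3$ and $E_{R,2}=375.30$, the gaps $\Gamma_i$ of $H_i$ and the densities obey
\begin{equation}
\begin{gathered}
\Gamma_1>4E_{R,1}>28430,\qquad\Gamma_2>3332,\\
0.838\leq w_1\leq1.185,\qquad0\leq w_2\leq28.44,\\
\langle w_1^2\rangle\leq1.005,\qquad9.499\leq\langle w_2^2\rangle\leq9.5,\\
0.884\leq\langle w_1w_2\rangle\leq0.885,\qquad\sigma_{w_1}(w_1)\leq0.08,\\
\sigma_{w_2}(w_1)\leq0.04,\qquad\sigma_{w_2}(w_2)\leq7.39 .
\end{gathered}
\end{equation}

\textit{Four inequalities.} Let $R$ and $R'$ be normalized densities whose square roots make an angle $\theta$ in $L^2$, and let $\bar\zeta=\langle R\zeta\rangle$. Write $\sqrt{R'}=\cos\theta\sqrt R+\eta$, with $\eta\perp\sqrt R$ and $\|\eta\|=\sin\theta$. Expanding $\langle R'(\zeta-\bar\zeta)\rangle$ gives
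\begin{equation}\label{shift}
\langle R'\zeta\rangle\geq\bar\zeta-2\sigma_R(\zeta)\sin\theta-(\bar\zeta-\min\zeta)\sin^2\theta .
\end{equation}
Replacing $\zeta$ by $-\zeta$ gives an upper bound. Completing the square gives a form of Temple's inequality \cite{Temple},
\begin{equation}\label{temple}
\Gamma\sin^2\theta+\langle R'\zeta\rangle\geq\bar\zeta-\frac{\sigma_R(\zeta)^2}{\Gamma-(\bar\zeta-\min\zeta)},
\end{equation}
for any $\Gamma$ that makes the denominator positive.

Now write a positive stationary state as $n_i=\rho_iR_i$. Let $\vartheta_i$ be the angle between $\sqrt{R_i}$ and $\phi_i$, and put $\eta=\sqrt{R_i}-\phi_i\cos\vartheta_i$. We take the inner product of the GP equation with $\eta$. Pointwise, $\eta R_i^{3/2}\geq\eta\phi_i^3\cos^3\vartheta_i$ and $\eta R_j\sqrt{R_i}\geq\eta R_j\phi_i\cos\vartheta_i$. The Cauchy-Schwarz inequality then yields, for $j\neq i$,
\begin{equation}\label{angle}
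(\Gamma_i-\mu_i)\tan\vartheta_i\leq g_{ii}\rho_i\sigma_{w_i}(w_i)+g_{12}\rho_j\sigma_{w_i}(R_j).
\end{equation}

The last inequality bounds the Li density by a standard heat-kernel argument \cite{Davies}. Since $U_1\geq0$, we have $\sqrt{R_1}\leq e^{t(\mu_1-H_1)/2}\sqrt{R_1}$ pointwise. Hence $R_1$ is at most $e^{t\mu_1}$ times the diagonal of the kernel of $e^{-tH_1}$.

Consider one dimension, with ground-state density $w$, and let $k_\tau$ be this diagonal at $\tau=4E_{R,1}t$. The shifted potential is at least $-0.115E_{R,1}$. Comparison with the free kernel gives $k_1\leq e^{0.115/4}(1+2\sum_{j\geq1}e^{-j^2})<1.825$. The eigenfunction expansion then gives $k_{5.5}\leq w+e^{-4.5}(1.825-w)<1.0667$. In three dimensions,
\begin{equation}\label{sup}
R_1\leq1.214\exp(5.5\mu_1/28430).
\end{equation}

\textit{Bounds on the state $u$.} Because $\mu_i$ is the lowest eigenvalue of $H_i+U_i$,
\begin{equation}\label{mu}
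\langle R_iU_i\rangle\leq\mu_i\leq\langle w_iU_i\rangle .
\end{equation}
We start with rough bounds and then refine them. First, $\mu_1\leq1.185(371+250.2)<740$, so $R_1\leq1.41$. Consequently, $\mu_2\leq12.45(28.44)+100.1(1.41)<496$ and $\sigma_{w_2}(R_1)\leq0.705$. Equation~(\ref{angle}) gives $\tan\vartheta_2\leq0.058$.

Replacing $R_2$ by $w_2$ cannot lower the energy. Together with Eq.~(\ref{shift}), this implies
\begin{equation}
\langle R_2^2\rangle\leq9.5+16.1\,|\langle R_1(w_2-R_2)\rangle|\leq10.9 .
\end{equation}
Thus $\sigma_{w_1}(R_2)\leq\sqrt{1.185\times9.9}<3.43$, and Eq.~(\ref{angle}) gives $\tan\vartheta_1\leq0.0321$. It follows that
\begin{equation}
\begin{gathered}
\|R_1-w_1\|\leq(\sqrt{1.41}+\sqrt{1.185})\,0.0321<0.0731,\\
\sigma_{w_2}(R_1)\leq0.04+0.0731\sqrt{28.44}<0.43 .
\end{gathered}
\end{equation}

With $\zeta=\pm w_1$, Eq.~(\ref{shift}) gives $\langle w_1R_1\rangle\leq1.011$ and $0.878\leq\langle w_1R_2\rangle\leq0.891$. Equations~(\ref{mu}) and (\ref{sup}) now improve to
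\begin{equation}\label{Libounds}
\mu_1\leq600,\qquad R_1\leq1.37 .
\end{equation}

The contact overlap is $\mathcal C=\langle R_1R_2\rangle$. Equation~(\ref{mu}) implies $\langle U_1(R_1-w_1)\rangle\leq0$, and completing the square gives $\langle R_1(R_1-w_1)\rangle\geq-\|w_1-1\|^2/4$. Therefore
\begin{equation}
\mathcal C\leq0.891+1.49(0.005/4)<0.893 .
\end{equation}
Equation~(\ref{shift}), with weight $w_1$ and $\zeta=R_2$, gives
\begin{equation}
\mathcal C\geq0.878-2(3.43)(0.0321)-0.891(0.0321)^2>0.65 .
\end{equation}
This proves Eq.~(\ref{contact}).

To refine the Cs bounds, we use $\langle w_2R_2\rangle\leq\sqrt{9.5\times10.9}<10.2$. Equation~(\ref{shift}) also gives $\langle w_2R_1\rangle\leq\mathcal C+2(0.43)(0.058)+1.41(0.058)^2<0.95$. Equations~(\ref{mu}), (\ref{angle}), and (\ref{shift}) then give, in turn,
\begin{equation}\label{Csbounds}
\mu_2\leq223,\quad\tan\vartheta_2\leq0.044,\quad\langle w_2R_2\rangle\geq8.83 .
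\end{equation}
By the triangle inequality, $\sigma_{R_2}(\zeta)\leq\sigma_{w_2}(\zeta)+\sup|\zeta-\langle w_2\zeta\rangle|\sin\vartheta_2$. Hence
\begin{equation}\label{sigmas}
\sigma_{R_2}(w_2)\leq8.23,\qquad\sigma_{R_2}(R_1)\leq0.5 .
\end{equation}

\textit{Bounds on a competing state.} Let $v$ be any nonnegative minimizer of $F$ on the cube at the same $\mu_i$. One exists because the interactions are repulsive. Write its densities as $\rho_i'R_i'$, and let $\theta_i$ be the angle between $\sqrt{R_i'}$ and $\sqrt{R_i}$. If a component vanishes, we set $R_i'=R_i$, and the bounds below hold trivially. Otherwise the component is positive and solves its GP equation.

For Li, that equation gives $\mu_1\geq\Gamma_1\sin^2\vartheta_1'+g_{11}\rho_1'$. With Eqs.~(\ref{sup}) and (\ref{Libounds}), we obtain
\begin{equation}\label{Licomp}
g_{11}\rho_1'\leq600,\quad R_1'\leq1.37,\quad\theta_1\leq\vartheta_1+\vartheta_1'<0.18 .
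\end{equation}
For Cs, suppose that $g_{22}\rho_2'\geq30$. We use $R_2'^2\geq1.6w_2R_2'-0.64w_2^2$ and Eq.~(\ref{temple}) with $\zeta=48w_2$ to find
\begin{equation}
\begin{split}
\mu_2&\geq3332\sin^2\vartheta_2'+30\langle R_2'^2\rangle\\
&\geq28.8(9.499)-\frac{(48\times7.39)^2}{3332-456}>229 .
\end{split}
\end{equation}
This contradicts Eq.~(\ref{Csbounds}), so $g_{22}\rho_2'<30$.

\textit{Energy comparison.} Let $\delta$ denote the value for $v$ minus the value for $u$, with $F$ taken per unit volume. The GP equations for $u$ give the exact identity
\begin{equation}\label{identity}
2\delta F=2\sum_i\langle v_i(H_i+U_i-\mu_i)v_i\rangle+\sum_{i,j}g_{ij}\langle\delta n_i\delta n_j\rangle .
\end{equation}
The second eigenvalue of $H_i+U_i$ is at least $\Gamma_i$. Each average in the first sum is therefore at least $\rho_i'(\Gamma_i-\mu_i)\sin^2\theta_i$.

We first eliminate the change in the Li profile. Write $\delta n_1=\delta\rho_1R_1+y$, where $y=\rho_1'(R_1'-R_1)$ has zero mean. Equation~(\ref{Licomp}) gives $\|y\|^2\leq4(1.37)(1.01)\rho_1'^2\sin^2\theta_1$. The first Li term of Eq.~(\ref{identity}) is thus at least $16.7g_{11}\|y\|^2$. Since $\beta^2/16.7<0.33$,
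\begin{equation}
\begin{split}
16.7g_{11}\|y\|^2&+2g_{12}\langle y\,\delta n_2\rangle\\
&\geq-0.33g_{22}\left(\|\delta n_2\|^2-\delta\rho_2^2\right).
\end{split}
\end{equation}
Using also $\|\delta n_1\|^2\geq\delta\rho_1^2$ and $\Gamma_2-\mu_2\geq3109$, we have
\begin{equation}
\begin{split}
2\delta F\geq{}&g_{11}\delta\rho_1^2+2g_{12}\delta\rho_1\langle R_1\delta n_2\rangle+0.33g_{22}\delta\rho_2^2\\
&+0.67g_{22}\|\delta n_2\|^2+2\rho_2'(3109)\sin^2\theta_2 .
\end{split}
\end{equation}

We next eliminate the change in the Cs profile. We insert $\|\delta n_2\|^2\geq1.6\,\delta\rho_2\langle w_2\delta n_2\rangle-0.64\,\delta\rho_2^2\langle w_2^2\rangle$ and $\delta n_2=\delta\rho_2R_2+\rho_2'(R_2'-R_2)$. With $X=\sqrt{g_{11}}\,|\delta\rho_1|$ and $Y=\sqrt{g_{22}}\,|\delta\rho_2|$, the result is
\begin{equation}\label{almost}
\begin{split}
2\delta F\geq{}&X^2-4.16XY+5.72Y^2\\
&+2\rho_2'\left[3109\sin^2\theta_2+\langle(R_2'-R_2)\zeta\rangle\right],
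\end{split}
\end{equation}
where $\zeta=g_{12}\delta\rho_1R_1+0.536g_{22}\delta\rho_2w_2$. The coefficients follow from $2\beta\mathcal C<4.16$ and $0.33+0.67[1.6(8.83)-0.64(9.5)]>5.72$.

Because $|\delta\rho_1|\leq1.295$ and $g_{22}|\delta\rho_2|\leq30$, we have $\max\zeta-\min\zeta\leq680$. Equation~(\ref{sigmas}) gives $\sigma_{R_2}(\zeta)\leq\sqrt{g_{22}}\,(1.17X+4.42Y)$. We apply Eq.~(\ref{temple}) and note that $2g_{22}\rho_2'/(3109-680)<0.025$. The second line of Eq.~(\ref{almost}) is then at least $-0.025(1.17X+4.42Y)^2$, so
\begin{equation}
2\delta F\geq0.96X^2-4.42XY+5.2Y^2 .
\end{equation}
This form is positive definite, since $4(0.96)(5.2)=19.968$ exceeds $4.42^2=19.5364$.

As $v$ is a minimizer, $\delta F\leq0$, and hence $X=Y=0$. Then $\zeta=0$, and Eq.~(\ref{almost}) forces $\theta_2=0$, so $\delta n_2=0$. Equation~(\ref{identity}) finally gives $\delta n_1=0$. Thus $v=u$, as claimed.

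\end{document}
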